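\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\trace}{trace}

\begin{document}
\title{Estimation of Sparse Principal Components\\ with Adaptive Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-sparse principal component of strength $\theta\le1$ in dimension $n$ can be estimated from about $k\log(n/k)/\theta^2$ samples. For $k\le\sqrt n$, efficient algorithms are believed to need about $k^2/\theta^2$. We show that this gap disappears when the experimenter chooses which coordinates to measure and pays for each entry. For squared error $\varepsilon$, the optimal number of entries per coordinate is of order
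$k\theta^{-2}\big(\log\min(k,n/k)+1/\varepsilon\big)$.
For $k\le n^{1-\delta}$, it is attained by a procedure that runs in linear time. The lower bound holds for all adaptive procedures, with no restriction on computation. We also obtain the optimal budget for recovering a set of positively correlated coordinates exactly.
\end{abstract}

\section{Introduction}

Suppose that a few sensors in a large network pick up a weak common signal. After detecting it, one wants to know which sensors are involved and with what weights. This is the problem of sparse principal component analysis (sparse PCA). It is also a standard example of a conflict between statistics and computation: all known efficient methods need far more data than exhaustive search.

That conflict concerns experiments in which every sensor is read equally often. Castro, Lugosi and Savalle \cite{CLS} introduced a model in which the experimenter decides which sensors to read at each time, subject to a bound on the total number of readings. They studied detection, and asked how far such adaptive sensing can overcome the computational barrier of the non-adaptive setting. We answer this question for the harder task of estimation. We find the order of the minimax budget, and show that it is attained in linear time throughout the polynomially sparse range.

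\subsection{Model}

Let $N^t$ and $Y_i^t$, for $t\ge1$ and $i\in[n]=\{1,\dots,n\}$, be independent standard normal variables. In the \emph{spiked covariance model},
\[
U^t=N^tv+Y^t\sim\mathcal N(0,I_n+vv^T),
\]
where the unknown vector $v$ has at most $k$ nonzero entries and $\|v\|^2=\theta$. The signs and magnitudes of the entries are arbitrary. The loss of a unit vector $\hat u$ is
\[
\LL(\hat u,v)=1-\langle\hat u,v\rangle^2/\|v\|^2 .
\]
The choice $v=\sqrt\rho\,\one_S$ with $|S|=k$ and $\theta=\rho k$ is the \emph{unnormalized correlation model} of \cite{CLS}. In their \emph{normalized model}, $Y^t_i$ is also multiplied by $\sqrt{1-\rho}$ for $i\in S$, so that all variances equal one.

\subsection{Adaptive vs.\ Non-Adaptive Sensing and Estimation}

We use the sensing model of \cite{CLS}. In round $t$, a procedure selects a set $A^t\subseteq[n]$ and observes $X^t=(U_i^t)_{i\in A^t}$. The set may depend on earlier observations and on independent randomization. Every run must satisfy
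\[
\sum_t|A^t|\le M=mn .
\]
Thus $m$ is the number of full vectors that the same budget would buy. By allowing empty queries, we may assume that there are exactly $M$ rounds. A procedure is \emph{non-adaptive} if its queries do not depend on the observations.

The \emph{minimax budget} $m^*=m^*(n,k,\theta,\varepsilon)$ is the smallest $m$ for which some procedure achieves $\LL(\hat u,v)\le\varepsilon$ with probability at least $9/10$ for every $v$ as above. In running times, an arithmetic operation or a random draw has unit cost.

\subsection{Uniform Sensing and Estimation}

Uniform sensing observes $m$ full vectors. For $\theta\le1$, a small loss $\varepsilon$ is then achievable exactly when $m$ is at least of order $k\log(n/k)/(\theta^2\varepsilon)$ \cite{BJNP,CMW}. For $k\le\sqrt n$, known polynomial-time methods need $m$ of order $k^2/\theta^2$, up to logarithmic factors \cite{JL,DM,Nov}; see \cite{KSTZ} for a recent account. Reductions from the planted clique problem give strong evidence that the exponent $2$ cannot be lowered \cite{BR,WBS,BB}.

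\subsection{Related Work}

The closest work is \cite{CLS}. In the unnormalized model with $\rho\to0$, it detects the presence of $S$ with $m$ of order $k(\log\log n)^2/\theta^2$. The test examines variances in a small random subset of the coordinates, and so it does not estimate $v$. We use the same idea to find a first coordinate of the support. PCA with a limited number of observed attributes, without sparsity, is studied in \cite{GRES}. Sparse PCA with entries missing at random is studied in \cite{Lou}.

Our procedure has several other precedents. Discarding coordinates in stages comes from distilled sensing and sequential thresholding \cite{HCN,MN}. Selecting coordinates by their covariance with a preliminary component appears in \cite{BJNP}. Subsampling followed by completion gives sublinear-time algorithms for large planted cliques \cite{MAC}. Letting a solution spread from a heavily measured seed is the principle of spatial coupling in compressed sensing \cite{KMSSZ,DJM}, which has also been used to analyze rank-one matrix estimation \cite{BDMKZ}.

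Lower bounds for adaptive sensing of a sparse mean \cite{ACD,Cas} change one coordinate at a time. We use that method for Proposition~\ref{prop:acc} and Theorem~\ref{thm:support}. It does not capture the cost of obtaining a first nontrivial estimate, because it treats all other coordinates of $v$ as known. For that cost we develop a multiscale argument. One of its steps is a variant of the truncated second moment method, as used in \cite{BI}.

\subsection{Results and Contributions}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $2\le k\le n/2$, $0<\theta\le k$ and $0<\varepsilon\le1/200$. Put $\kappa=\min(k,n/k)$. Then, up to numerical constants,
\begin{equation}\label{eq:main}
m^*\asymp\frac{k\log\kappa}{\theta^2}+\frac{k(1+\theta)}{\theta^2\varepsilon}.
\end{equation}
If $k\le n/\log n$, the same budget with $\log k$ in place of $\log\kappa$ is attained by a procedure with running time $O(M)$.
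\end{thm}

For $k\le n^{1-\delta}$ with $\delta>0$ fixed, $\log k$ and $\log\kappa$ have the same order. In this range, unlimited computation saves at most a constant factor over linear time. For $k\le\sqrt n$, the rate does not involve $n$ at all. Table~\ref{tab} compares these results with uniform sensing.

\begin{table}[h]
\centering\small
\begin{tabular}{ll|l|l}
sensing & computation & budget $m$ & reference\\ \hline
uniform & unlimited & $k\theta^{-2}\varepsilon^{-1}\log(n/k)$ & \cite{BJNP,CMW}\\
uniform & polynomial & $k^2\theta^{-2}$ up to logarithms, for fixed $\varepsilon$ & \cite{DM,BB}\\ \hline
adaptive & unlimited & $k\theta^{-2}(\log k+\varepsilon^{-1})$ is necessary & Thm.~\ref{thm:lb}, Prop.~\ref{prop:acc}\\
adaptive & linear & $k\theta^{-2}(\log k+\varepsilon^{-1})$ is sufficient & Thm.~\ref{thm:ub}
\end{tabular}
\caption{Budgets for $k\le\sqrt n$ and $\theta\le1$, without constants. Necessity in the second row is conjectural.}
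\label{tab}
\end{table}

Here is the intuition, for $v=\sqrt\rho\,\one_S$ and $\theta\le1$. Once $j$ elements of $S$ are known, a new coordinate can be tested against their sum in about $1/(\rho^2j)$ rounds. A random pool of $jn/k$ coordinates contains about $j$ further elements. Doubling the known set therefore costs about $nk/\theta^2$ entries, whatever the value of $j$, and $\log_2k$ doublings suffice. The lower bound shows that this logarithmic cost is unavoidable.

Section~\ref{sec:lb} gives the lower bounds in Theorem~\ref{thm:main}, and Section~\ref{sec:ub} the upper bounds. Section~\ref{sec:support} treats exact support recovery. Section~\ref{sec:disc} discusses limitations, and Section~\ref{sec:proofs} contains the longer proofs.

\subsection{Notation}

The letters $c$ and $C$ denote positive numerical constants that may change from line to line. Logarithms are natural unless indicated. We write $v_P$ for the restriction of $v$ to $P$, and $\KL$ for the Kullback--Leibler divergence. For a fixed procedure and a set $S$ of any size, $\P_S$ is the law of the whole experiment with $v=\sqrt\rho\,\one_S$. We call the elements of $S$ \emph{contaminated}.

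\section{Lower bounds}\label{sec:lb}

Below a constant multiple of the first term in \eqref{eq:main}, every estimator is nearly orthogonal to $v$. This holds even if the nonzero entries are known to be equal.

\begin{thm}\label{thm:lb}
There are numerical constants $c_0,\kappa_0>0$ with the following property. Suppose that
\[
\kappa\ge\kappa_0,\qquad\theta\le\kappa^{1/20},\qquad m\le c_0\,\frac{k\log\kappa}{\theta^2}.
\]
Let $S$ be a uniformly random $k$-subset of $[n]$, and let $v=\sqrt\rho\,\one_S$ with $\rho=\theta/k$. Then any adaptive procedure that outputs a set $\hat S$ of at most $k\sqrt\kappa$ coordinates satisfies
\[
\P\big(|\hat S\cap S|\ge k\kappa^{-1/10}\big)\le k^{-1/2}.
\]
Moreover, any estimator has $\LL(\hat u,v)\ge1-4\kappa^{-1/10}$ with probability at least $1-k^{-1/2}$.
\end{thm}

The proof finds a scale $j$ on which the procedure spends too little, and shows that it cannot single out $j$ contaminated coordinates. We first make this precise. Fix $\eta\in(0,1)$, to be chosen below, and take $\kappa_0$ large in terms of $\eta$. Define
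\[
\tau_i^t=\rho^2\,\#\{s\le t:i\in A^s\},\qquad
\Lambda=\frac{\log\kappa}{120},\qquad
f(x)=\min\big\{1,\max(x^2,x/\Lambda)\big\}.
\]
Let $\JJ$ be the set of powers of two in $[k\kappa^{-1/5},k\kappa^{-1/10}]$. Then $\frac1{10}\log\kappa\le|\JJ|\le\log\kappa$. For $j\in\JJ$, put $F=\eta jn/k$. We have
\begin{equation}\label{eq:scales}
j\ge k^{4/5},\qquad\rho j\le\kappa^{-1/20},\qquad k^2/n\le j\kappa^{-4/5},\qquad F\ge k\sqrt\kappa.
\end{equation}

Let $W_1,\dots,W_n$ be independent uniform variables on $(0,1)$, independent of the experiment. The \emph{marked} coordinates at time $t$ are
\[
H^t=\{i:W_i\le f(j\tau_i^t)\}\quad(0\le t\le M),\qquad H^{M+1}=H^M\cup\hat S.
\]
Put $\tau^{M+1}=\tau^M$. Let $\ell_*$ be the least $\ell\ge1$ with $4^{\ell+1}F\ge n$, so that $\ell_*\le\log\kappa$. Define
\[
H_\ell^t=H^t\cup\{i:j\tau_i^t\ge2^{-\ell}\}\quad(0\le\ell<\ell_*),\qquad H^t_{\ell_*}=[n].
\]
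These sets increase with $t$ and $\ell$, and $H_0^t=H^t$. They are determined before $X^t$ is observed. The \emph{transcript} consists of the $W_i$, the randomization of the procedure, and the observations.

For a $j$-subset $J$ of $[n]$, let $\sigma_J$ be the first $t$ with $J\subseteq H^t$, or $M+1$ if there is none. Consider the event
\[
E_J=\big\{J\subseteq H^{\sigma_J}\ \text{ and }\ |H_\ell^{\sigma_J}|\le4^{\ell+1}F\text{ for all }\ell\le\ell_*\big\}.
\]
The first proposition concerns the case where only $J$ is contaminated. It says that the procedure gains at most a constant factor per coordinate over a random guess of $F$ coordinates.

\begin{prop}\label{prop:small}
There is a numerical constant $C_1\ge1$, independent of $\eta$, such that
\[
\binom nj^{-1}\sum_{|J|=j}\P_J(E_J)\le(C_1F/n)^j.
\]
\end{prop}

The second says that the other $k-j$ contaminated coordinates are of little help while they are lightly measured. For $R$ disjoint from $J$, let $G_{J,R}$ be the event
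\begin{equation}\label{eq:G}
\max_{i\in R}\,j\tau_i^{\sigma_J-1}\le1
\qquad\text{and}\qquad
\rho^2\sum_{t<\sigma_J}(N^t)^4\,|A^t\cap R|\le8\Lambda.
\end{equation}

\begin{prop}\label{prop:rest}
Let $p=\lfloor\frac15\log\kappa\rfloor$. Fix a $j$-set $J$, and let $R$ be a uniformly random $(k-j)$-subset of $[n]\setminus J$. Then
\[
\E_R\,\P_{J\cup R}(E_J\cap G_{J,R})\le e^j\,\P_J(E_J)^{1-1/p}+p\,(e\kappa^{-3/5})^{j/2}.
\]
\end{prop}

Both are proved in Section~\ref{sec:proofs}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take $\eta=e^{-10}/C_1$ and $c_0=\eta/160$.

\emph{Every run neglects some scale.} Summing two geometric series gives $\sum_{j\in\JJ}j^{-1}\min(1,j^2\tau^2)\le4\tau$. The budget gives $(k/n)\sum_i\tau_i^M\le c_0\log\kappa$. Hence
\[
\frac1{|\JJ|}\sum_{j\in\JJ}\frac k{nj}\sum_if(j\tau_i^M)
\le\Big(\frac4{|\JJ|}+\frac1\Lambda\Big)c_0\log\kappa\le\eta.
\]
So at least one of the events $\mathcal B_j=\{\sum_if(j\tau_i^M)\le\eta jn/k\}$ occurs. We fix $j$ and bound the probability of $\mathcal B_j\cap\{|\hat S\cap S|\ge j\}$.

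\emph{Three exceptional events.} Let $\sigma$ be the first $t$ with $|S\cap H^t|\ge j$, or $M+1$ if there is none. We may condition on the experiment and apply Chernoff bounds to the $W_i$.

First, the probability that $\mathcal B_j$ occurs and $|H^M|>2F$ is at most $e^{-F/3}$. On the rest of $\mathcal B_j$, the inequality $f(x)\ge\min(1,x^2)$ and \eqref{eq:scales} give, for $\ell<\ell_*$,
\begin{equation}\label{eq:sizes}
|H_\ell^{M+1}|\le2F+|\hat S|+4^\ell F\le4^{\ell+1}F.
\end{equation}
For $\ell=\ell_*$ the final bound holds by definition.

Second, consider the first time $t\le M$, if any, with $\sum_{i\in S}f(j\tau_i^t)\ge2j$. At that time $|S\cap H^t|\ge j$, except with probability $e^{-j/4}$. Outside this exceptional event, the weights $b_t=\rho^2|(A^t\cap S)\setminus H^t|$ satisfy
\[
\sum_{t<\sigma}b_t\le\frac1j\sum_{i\in S}\min(1,j\tau_i^{\sigma-1})
\le\frac\Lambda j\sum_{i\in S}f(j\tau_i^{\sigma-1})\le2\Lambda.
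\]

Third, given $S$, both $b_t$ and the event $\{t<\sigma\}$ are determined before $N^t$ is drawn. Also $b_t\le\theta^2/k$. The martingale sum
\[
\sum_tb_t\big((N^t)^4-3\big)\,\one\Big\{t<\sigma,\ \sum_{s\le t}b_s\le2\Lambda\Big\}
\]
therefore has variance at most $192\Lambda\theta^2/k$. It exceeds $2\Lambda$ with probability at most $48\theta^2/(k\Lambda)$. Outside the last two exceptional events,
\begin{equation}\label{eq:fourth}
\sum_{t<\sigma}b_t(N^t)^4\le8\Lambda.
\end{equation}

\emph{Union bound.} Suppose that $\mathcal B_j$ occurs, that $|\hat S\cap S|\ge j$, and that no exceptional event occurs. Choose a $j$-set $J$ with $S\cap H^{\sigma-1}\subset J\subseteq S\cap H^\sigma$. Then $\sigma_J=\sigma$, and $S\setminus J$ is unmarked at time $\sigma-1$. By \eqref{eq:sizes} and \eqref{eq:fourth}, the event $E_J\cap G_{J,S\setminus J}$ occurs. By the two propositions and Jensen's inequality, the expected number of sets $J\subseteq S$ for which this event occurs is at most
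\begin{align*}
\Big(\frac{ek}j\Big)^j\Big[e^j\Big(\frac{C_1\eta j}k\Big)^{j(1-1/p)}+p(e\kappa^{-3/5})^{j/2}\Big]
&\le\big(e^4\sqrt{C_1\eta}\big)^j+p\big(e^{3/2}\kappa^{-1/10}\big)^j\\
&\le2e^{-j}.
\end{align*}
Here we used $k/j\le\kappa^{1/5}\le e^{2p}$. Summing over $j\in\JJ$ gives
\[
\P\big(|\hat S\cap S|\ge k\kappa^{-1/10}\big)\le4(\log k)\,e^{-k^{4/5}/4}+C\theta^2/k\le k^{-1/2}.
\]

For the last assertion, take $\hat S=\{i:\hat u_i^2\ge1/(k\sqrt\kappa)\}$, and note that
$|\langle\hat u,v\rangle|/\|v\|\le(|\hat S\cap S|/k)^{1/2}+\kappa^{-1/4}$.
\end{proof}

The second term in \eqref{eq:main} follows from an Assouad-type argument.

\begin{prop}\label{prop:acc}
Under the assumptions of Theorem~\ref{thm:main}, $m^*\ge ck(1+\theta)/(\theta^2\varepsilon)$.
\end{prop}

\begin{proof}
Let $d=k-1$ and $\alpha=100\varepsilon$. Take $d$ disjoint blocks of size $b=\lfloor(n-1)/d\rfloor$ in $\{2,\dots,n\}$, so that $db\ge n/4$. Put $v_1=\sqrt{(1-\alpha)\theta}$. Independently in each block, place one entry $\pm\sqrt{\alpha\theta/d}$ with uniform sign and position.

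Orient $\hat u$ so that $\hat u_1\ge0$. In each block, guess the sign to be that of the largest entry of $\hat u$ in absolute value. If $\LL(\hat u,v)\le\varepsilon$, then $\|\hat u-v/\sqrt\theta\|^2\le2\varepsilon$. A wrong guess contributes at least $\alpha/(4d)$ to this squared distance. So, for a procedure that succeeds with probability $9/10$, the expected fraction of wrong guesses is at most $0.1+0.08$.

Now fix a block and condition on $v$ outside it. Stop the procedure, without a guess, just before it reads more than $8M/d$ entries in this block. By Lemma~\ref{lem:kl} below, the divergence from the law with the block set to zero to the true law, averaged over the position, is at most
\[
\frac{\alpha\theta}d\,\min(1,\theta)\,\frac{8M}{db}.
\]
If $m\le ck(1+\theta)/(\theta^2\varepsilon)$, this is at most $1/32$. By Pinsker's inequality, the stopped procedure then makes a correct guess with probability at most $5/8$. In any run, at most $d/8$ blocks exceed their allowance. The expected fraction of wrong guesses is thus at least $1/4$, a contradiction.
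\end{proof}

If $\kappa<\kappa_0$ or $\theta>\kappa^{1/20}$, the first term in \eqref{eq:main} is at most a constant times the second. Theorem~\ref{thm:lb} and Proposition~\ref{prop:acc} therefore give the lower bound in Theorem~\ref{thm:main} in all cases.

\section{Adaptive estimators}\label{sec:ub}

\subsection{Screening with a Probe}

A \emph{probe} is a unit vector $w$. Its \emph{strength} is $q(w)=\min(1,\langle w,v\rangle^2)$. We use $Z^t=\langle w,X^t\rangle$ as a proxy for the hidden factor $N^t$.

The \emph{screen} takes a probe $w$, a pool $P$ of coordinates, and integers $T,D\ge1$. It starts from $B_0=P\setminus\supp w$. In stage $r=1,\dots,D$, it queries $B_{r-1}\cup\supp w$ in $2^rT$ new rounds. From these rounds it computes
\[
z_i^{(r)}=\frac{\sum_tZ^tX_i^t}{\big(2^rT\sum_t(Z^t)^2\big)^{1/2}},
\qquad
B_r=\big\{i\in B_{r-1}:|z_i^{(r)}|\ge4/\sqrt T\big\}.
\]
The output $z$ equals $z^{(D)}$ on $B_D$ and zero elsewhere. The next proposition, proved in Section~\ref{sec:screenproof}, holds in both the spiked and the normalized model.

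\begin{prop}\label{prop:screen}
Let $P$ be disjoint from $\supp w$. Write $q=q(w)$ and $k_P=|P\cap\supp v|$.
\begin{enumerate}
\item[(a)] For $r\ge1$, a coordinate with $v_i=0$ belongs to $B_r$ with probability at most $\exp(-2^{r+3})$. The expected number of entries read is at most $CT\big(|P|+2^D(k_P+|\supp w|)\big)$.
\item[(b)] With probability at least $1-|P|\exp(-2^{D+1})$, we have $\langle z,v\rangle^2\ge\frac34\|z\|^2\|v_{B_D}\|^2$.
\item[(c)] With probability at least $1-Ce^{-cTq}$, the sequence $(Z^t,N^t)$ is such that the following holds conditionally on it. Coordinates are discarded independently. A coordinate with $Tqv_i^2\ge288$ is discarded with probability at most $2\exp(-Tqv_i^2/72)\le1/25$. Finally, with loss one if $z=0$,
\[
\E\,\LL(z/\|z\|,v_P)\le C\,\frac{k_P+|P|\exp(-2^D)}{Tq\|v_P\|^2}.
\]
\end{enumerate}
\end{prop}

We need three more tools for the spiked model.

\emph{Duplication.} If $g^t$ is an artificial standard normal vector, then $(U^t+g^t,U^t-g^t)/\sqrt2$ follows the spiked model in dimension $2n$ with spike $(v,v)/\sqrt2$. This is the Gaussian cloning device of \cite{BBH}. It lets a probe supported in one copy screen all of the other, at no extra cost. From now on we work with two copies and write $v$ for the spike in each. This changes $\theta$ by a factor of two.

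\emph{Comparison.} For a probe $w$, the event $|\langle w,X^t\rangle|>1$ has probability $\psi(\langle w,v\rangle^2)$, where $\psi(x)=\P(\sqrt{1+x}\,|N^1|>1)$. The function $\psi$ is increasing, and $\psi'\ge c$ on $[0,1]$. To compare two probes, we measure each $T$ times and keep the one for which this event is more frequent. If one has strength at least $q$, Hoeffding's inequality shows that the winner has strength at least $q/2$, except with probability $e^{-cTq^2}$.

\emph{Variance search.} Among $d$ Bernoulli distributions, median elimination \cite{EMM} finds one whose mean is within $\Delta$ of the largest, with probability $0.999$, from at most $Cd/\Delta^2$ draws. Its running time is linear in this number. We apply it with $\Delta=T^{-1/2}$ to the indicators of $|X_i^t|>1$ for $i\in P$, reading one coordinate per round. This costs at most $CT|P|$ entries. Suppose that $h\le1$, that some $i\in P$ has $v_i^2\ge h$, and that $Th^2$ exceeds a large constant. Then the coordinate vector returned has strength at least $h/2$ with probability $0.999$.

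\subsection{Growing a Probe from a Seed}\label{sec:grow}

The procedure takes a parameter $\bar m\ge1$ and an upper bound $K$ on $k$. Let $L=\lceil\log_2K\rceil$, let $D$ be the least integer with $2^D\ge\log(100n)$, and put
\[
T_\ell=\big\lceil\bar m\,(\ell+1+2^\ell/L)\big\rceil,\qquad0\le\ell\le L.
\]
\begin{enumerate}
\item Assign the coordinates of the first copy independently to disjoint pools $P_1,\dots,P_L$, with probability $2^{-\ell}$ for $P_\ell$. Some coordinates may remain unassigned. Let $P_0$ be the second copy, and let $w$ be any coordinate vector.
\item Run phases $\ell=L,L-1,\dots,0$, skipping empty pools. In phase $\ell$, use $T=T_\ell$. Run a variance search on $P_\ell$, and screen $P_\ell$ with $w$. Compare the coordinate vector from the search with the normalized output of the screen, and let $w$ be the winner. If the screen outputs zero, the coordinate vector wins.
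\item Screen the first copy with $w$. Use the normalized output as a probe to screen the second copy, and return the normalized output. Both screens use $T=T_0$. If either outputs zero, return an arbitrary unit vector.
\end{enumerate}

\begin{thm}\label{thm:ub}
Let $2\le k\le K\le n/\log n$ and $0<\theta\le k$. Run the procedure with $\bar m=cm$, aborting before it would read more than $mn$ entries. If
\[
m\ge C\Big(\frac{k\log K}{\theta^2}+\frac k\theta\Big),
\]
then it takes time $O(mn)$ and, with probability at least $19/20$, returns $\hat u$ with
\[
\LL(\hat u,v)\le C\,\frac{k(1+\theta)}{\theta^2m}.
\]
\end{thm}

The procedure does not use $\theta$. With $K=\lfloor n/\log n\rfloor$ it does not use $k$ either, and its budget is still of optimal order for $n^\delta\le k\le n^{1-\delta}$.

\begin{proof}
\emph{Cost.} By Proposition~\ref{prop:screen}(a), each probe used in phase $\ell$ has expected support size at most $2+2^{-\ell}k$. Since $2^{-\ell}K\ge1/2$ and $K\log n\le n$, the expected cost of the phase is at most
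\[
CT_\ell\big(2^{-\ell}n+(2+2^{-\ell}k)\log n\big)\le CT_\ell2^{-\ell}n.
\]
Step 3 costs at most $CT_0n$ in expectation. The expected total is at most $C\bar mn$. For a small enough ratio $\bar m/m$, the probability of aborting is therefore at most $0.01$. Each step takes time linear in the number of entries it reads, and the pools are drawn in time $O(n)$.

\emph{The relevant coordinates.} Order the entries so that $v_{(1)}^2\ge v_{(2)}^2\ge\cdots$. Let $s$ be the largest index with $v_{(s)}^2\ge\theta/(4\sqrt{ks})$, and let $V$ be the set of the $s$ largest coordinates, in either copy. Since $\sum_{i\le k}\theta/(4\sqrt{ki})\le\theta/2$, this index exists and $\|v_V\|^2\ge\theta/2$. Put
\[
h=\min\Big(1,\frac\theta{4\sqrt{ks}}\Big),\qquad j_\ell=2^{-\ell}s,\qquad q_\ell=\min(1,j_\ell h).
\]
We may assume $\bar m\ge C_*(kL/\theta^2+k/\theta)$, with $C_*$ as large as we wish. Whenever $j_\ell\ge1$,
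\begin{equation}\label{eq:T}
T_\ell\,q_\ell\,h\ge\frac{C_*}{16},\qquad T_\ell\,q_\ell^2\ge\frac{C_*}{16}\min(\ell+1,j_\ell).
\end{equation}
For $h<1$, the first inequality follows from $1/h\le4k/\theta$ and $1/(j_\ell h^2)=16k2^\ell/\theta^2$. For $h=1$, it follows from $\theta\le k$. The second follows from the first if $q_\ell<1$, and from $T_\ell\ge C_*(\ell+1)$ otherwise.

Let $j_*\ge2$ be a large constant, chosen before $C_*$. Let $\ell_0$ be the largest $\ell\ge0$ with $j_\ell\ge j_*$, or zero if there is none. Then $\ell_0\le L$ and $1\le j_{\ell_0}<2j_*$. By the Chernoff bound, $|P_\ell\cap V|\ge j_\ell/2$ for all $\ell\le\ell_0$, except with probability $\sum_{\ell=1}^{\ell_0}e^{-j_\ell/8}\le0.001$. We condition on such pools. With $c_*=1/(8j_*)$, we show that
\begin{equation}\label{eq:inv}
q(w)\ge c_*q_\ell\quad\text{after phase }\ell,\qquad\ell=\ell_0,\dots,0,
\end{equation}
outside an event of probability at most $0.005$.

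\emph{The seed.} By \eqref{eq:T}, $T_{\ell_0}h^2\ge C_*/(32j_*)$. With probability at least $0.998$, the variance search and the comparison in phase $\ell_0$ leave a probe of strength at least $h/4\ge c_*q_{\ell_0}$. This holds whatever happened in earlier phases.

\emph{Growth.} Let $\ell<\ell_0$, and assume \eqref{eq:inv} for $\ell+1$. The current probe has strength $q\ge c_*q_\ell/2$, so $T_\ell qh\ge c_*C_*/32\ge288$. On the event of Proposition~\ref{prop:screen}(c), the screen keeps at least half of $P_\ell\cap V$, except with probability $(2/5)^{j_\ell/2}$. Then $\|v_{B_D}\|^2\ge j_\ell h/4$. By part (b), the normalized output has strength at least $3q_\ell/16$. The winner of the comparison has strength at least $3q_\ell/32\ge c_*q_\ell$. By \eqref{eq:T}, this step fails with probability at most
\[
C\exp\big(-c\,c_*C_*\min(\ell+1,j_\ell)\big)+(2/5)^{j_\ell/2}+n(100n)^{-2}.
\]
The sum over $\ell<\ell_0$ is at most $0.003$ if $j_*$ and then $C_*$ are large. This proves \eqref{eq:inv}.

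\emph{The last two screens.} At the start of step 3, $T_0q(w)h\ge c_*C_*/16$. By part (c), each element of $V$ is discarded with arbitrarily small probability when $C_*$ is large. By Markov's inequality, the first screen keeps half of $\|v_V\|^2$ with probability close to one. Together with part (b), this gives, with probability at least $0.99$, a probe of strength
\begin{equation}\label{eq:strong}
q\ge\tfrac3{16}\min(1,\theta).
\end{equation}
For the second screen, $T_0q\ge cC_*$. Part (c) and Markov's inequality bound the loss by $Ck/(T_0q\theta)$ with probability at least $0.99$. The failure probabilities add up to less than $1/20$.
\end{proof}

\subsection{The Case of Large Supports}

Theorem~\ref{thm:ub} with $K=k$ gives the last assertion of Theorem~\ref{thm:main}. It also gives the upper bound in \eqref{eq:main} for $k\le\sqrt n$. For larger $k$ we find the probe by exhaustive search.

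\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $k>\sqrt n$, so that $\kappa=n/k$. Put each coordinate of the first copy in a pool $P$ independently with probability $p=\min(1,C_2/\theta)$, where $C_2$ is a large constant. If $p<1$, then $pk\ge p\theta=C_2$. By Chebyshev's inequality, the following holds with probability $0.99$: $|P|\le2pn$, $k_P\le2pk$, and, if $\max_iv_i^2\le1$, also $\|v_P\|^2\ge\min(1,\theta)$.

The empirical covariance of $T\ge d+x$ Gaussian vectors in $\R^d$ is within $C\|\Sigma\|\sqrt{(d+x)/T}$ of their covariance $\Sigma$ in operator norm, with probability at least $1-2e^{-x}$ \cite[Section~4.7]{Ver}. Query $P$ in $Cpk\log(en/k)/\min(1,\theta)^2$ rounds, and apply this bound to all subsets of $P$ of size at most $2pk$. If $\max_iv_i^2\le1$, all the deviations are at most $\|v_P\|^2/4$ with probability $0.99$. The $2pk$-sparse unit vector with the largest empirical variance then has strength at least $\min(1,\theta)/2$. The cost is at most $Cnk\log\kappa/\theta^2$.

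If instead $\max_iv_i^2>1$, a variance search on the first copy gives strength $1/2$ at cost $Cn$. We compute both candidates and compare them with $T=\lceil C/\min(1,\theta)^2\rceil$. The winner has strength at least $\min(1,\theta)/4$ and support size at most $2k$.

Finally, screen the second copy with $T=\lceil Ck(1+\theta)/(\theta^2\varepsilon)\rceil$ and the least $D\ge1$ such that $2^D\ge\log(en/k)$. By Proposition~\ref{prop:screen}, the expected cost is at most $CTn$, and the loss is at most $\varepsilon$ with probability $0.99$. Aborting at a large multiple of the stated costs makes the budget deterministic and keeps the success probability above $9/10$.
\end{proof}

\section{Support recovery in the correlation models}\label{sec:support}

We now return to the two models of \cite{CLS}, and ask that $\hat S=S$ with probability at least $9/10$ for every $k$-set $S$. Here $k$ and $\rho$ are known.

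\begin{thm}\label{thm:support}
Let $2\le k\le\min(n/2,n/\log n)$ and $0<\rho\le1/2$. In both models, exact recovery requires
\[
m\ge c\Big(\frac{\log k}{\rho^2k}+\frac{\log k}\rho\Big).
\]
In the unnormalized model, a budget of this order suffices in linear time. In the normalized model, $m\ge C\big(\frac{\log n}{\rho^2k}+\frac{\log k}\rho\big)$ suffices in polynomial time.
\end{thm}

In the normalized model, the two bounds have the same order when $k\ge n^\delta$.

\begin{proof}
For the lower bound, draw $S$ uniformly, and then $i\notin S$ uniformly. Compare the joint law of $(S,i)$ and the data when the contaminated set is $S$ with the law when it is $S\cup\{i\}$. By Lemma~\ref{lem:kl}, the divergence is at most $2\rho\min(1,\rho k)M/(n-k)$. The event $\hat S=S$ has probability at least $9/10$ under the first law. By symmetry, it has probability at most $1/(k+1)$ under the second. The data processing inequality gives
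\[
4m\rho\min(1,\rho k)\ge0.9\log(k+1)-0.33\ge\tfrac12\log k.
\]

In the unnormalized model, run the procedure of Section~\ref{sec:grow} with $K=k$, and return the set $B_D$ of the last screen. By \eqref{eq:strong} and Proposition~\ref{prop:screen}, the additional probability of error is at most $2k\exp(-cm\rho\min(1,\rho k))+n(100n)^{-8}$, which is small.

In the normalized model, variances carry no information, so we find the seed from a pair. A random set of $\min(n,\lceil Cn/k\rceil)$ coordinates contains two elements of $S$ with probability $0.99$. Query it in $C\log n/\rho^2$ rounds. By Bernstein's inequality, all empirical covariances are then within $\rho/3$ of their means with probability $0.99$. So the pair with the largest empirical covariance lies in $S$, and one of its elements $i$ gives a probe of strength $\rho$.

Draw the pools $P_1,\dots,P_L$ from $[n]\setminus\{i\}$, with $K=k$ and no duplication. Put $V=S\setminus\{i\}$, $s=k-1$ and $h=\rho$. Then \eqref{eq:T} holds, $\ell_0$ is known, and the seed satisfies \eqref{eq:inv} for $\ell_0$. Run only the screens of phases $\ell_0-1,\dots,1$, taking each normalized output as the next probe. The cost and growth arguments for these screens use only Proposition~\ref{prop:screen}. They yield a probe $w$ supported in $S$ with strength at least $c\min(1,\rho k)$. Screen all other coordinates with $T=T_0$, and return $B_D\cup\supp w$. The error of this last screen is bounded as before.
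\end{proof}

\section{Discussion}\label{sec:disc}

The quadratic barrier of sparse PCA depends on measuring all coordinates equally often. Our results are consistent with the planted clique reductions, since the seed pool may be observed in $k^2/\theta^2$ rounds or more. Those rounds are cheap because the pool is small. The gain is therefore relevant when cost is counted in entries, and not in distinct sample vectors.

Unequal sampling and feedback play different roles. In phase $\ell$, one may query the initial coordinate and all of $P_\ell\cup\dots\cup P_L$ for $CT_\ell\log n$ rounds, and replace median elimination by a comparison of empirical frequencies. Treating step 3 in the same way gives a non-adaptive procedure with the guarantee of Theorem~\ref{thm:ub} at $O(\log n)$ times the cost. Thus unequal sampling removes the extra factor $k$, and feedback brings the logarithms down to their optimal order.

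Adaptive sensing also separates detection from estimation. The test of \cite{CLS} works with $m$ of order $k(\log\log n)^2/\theta^2$. If $\theta\le1$ and $\log\kappa\gg(\log\log n)^2$, Theorem~\ref{thm:lb} shows that no estimator with that budget has non-vanishing correlation with $v$.

Several questions remain open. Our constants are far from sharp. For $k=n^{1-o(1)}$, we do not know whether the factor $\log(n/k)$ can be attained in polynomial time. The procedure also relies on a single spike and a known noise covariance, and it is unclear whether the barrier can be avoided for the general covariance matrices of \cite{KSTZ}.

\section{Proofs and computations}\label{sec:proofs}

\subsection{Divergences and moments in one round}

\begin{lem}\label{lem:kl}
In the spiked model, let $v^0$ be obtained from $v$ by setting $v_i$ to zero, and suppose that $\|v^0\|^2\le\theta$ and $v_i^2\le\theta$. The laws $\P^0$ and $\P$ of an adaptive experiment under $v^0$ and $v$ satisfy
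\[
\KL(\P^0\,\|\,\P)\le v_i^2\min(1,\theta)\;\E^0\,\#\{t:i\in A^t\}.
\]
In the normalized model with $\rho\le1/2$, the same holds for the sets $S$ and $S\cup\{i\}$, where $|S|=k$, with the factor $2\rho\min(1,\rho k)$.
\end{lem}

\begin{proof}
By the chain rule, it suffices to treat one round with $i\in A^t$. The other observed coordinates have the same law in both cases. Let $\hat N$ be the conditional mean of $N^t$ given these coordinates, and let $r=\E\hat N^2\le\min(1,\theta)$. The conditional laws of $X_i^t$ are $\mathcal N(0,1)$ and $\mathcal N(v_i\hat N,1+y)$, where $y=v_i^2(1-r)$. Their mean divergence is
\[
\frac12\Big[\log(1+y)+\frac{1+v_i^2r}{1+y}-1\Big]\le\frac{y^2+v_i^2r}{2(1+y)}\le v_i^2\min(1,\theta).
\]
In the normalized model, $v_i^2=\rho$, $r\le\min(1,\rho k)$ and $y=-\rho r$. The middle expression is then at most $2\rho r$.
\end{proof}

Fix a query $A$. For $B\subseteq A$, let $g_B$ be the density of the observation when $v=\sqrt\rho\,\one_B$. For $R\subseteq A\setminus B$, put
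\[
e_R(N,x)=\exp\Big(\sqrt\rho\,N\sum_{i\in R}x_i-\rho N^2|R|/2\Big).
\]
Let $X\sim g_B$. Given $X$, let $N_1,\dots,N_p$ be independent draws from the conditional law of the hidden factor. This law depends only on $X_B$, and
\begin{equation}\label{eq:ratio}
g_{B\cup R}(X)/g_B(X)=\E\big[e_R(N_1,X)\mid X\big].
\end{equation}

\begin{lem}\label{lem:gauss}
Let $p\ge2$ be an integer, $|B|\le j$ and $p\rho j\le1/4$. Let $R_1,\dots,R_p\subseteq A\setminus B$.
\begin{enumerate}
\item[(a)] If $|R_a\cap R_b|\le j$ for all $a\ne b$, then
\[
\E\prod_ae_{R_a}(N_a,X)\le\exp\Big(3\rho^2j\sum_{a<b}|R_a\cap R_b|\Big).
\]
\item[(b)] If $d\ge\max(j,|R_1\cap R_2|)$, then
\[
\E\Big[e_{R_1}(N_1,X)\,e_{R_2}(N_2,X)\exp\big(-3\rho^2d\,|R_1\cap R_2|\,N_1^2N_2^2\big)\Big]\le1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The vector $(N_a)$ is centered Gaussian. Its covariance $\Gamma$ has unit diagonal and off-diagonal entries $r=\rho|B|/(1+\rho|B|)\le\rho j$. Let $Q$ have zero diagonal and $Q_{ab}=\rho|R_a\cap R_b|$ otherwise. Integrating out the coordinates outside $B$ turns $\prod_ae_{R_a}(N_a,X)$ into $\exp(\sum_{a<b}Q_{ab}N_aN_b)$.

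In (a), $\|\Gamma\|\le5/4$ and $\|Q\|\le1/4$. The expectation equals $\det(I-\Gamma^{1/2}Q\Gamma^{1/2})^{-1/2}$. Since $-\log(1-x)\le x+x^2$ for $|x|\le1/2$, its logarithm is at most
\[
\tfrac12\trace(\Gamma Q)+\tfrac12\|\Gamma\|^2\|Q\|_F^2\le\Big(1+\frac{25}{16}\Big)\rho j\sum_{a<b}Q_{ab}.
\]

In (b), condition on $|N_1|$ and $|N_2|$. Put $x=|N_1N_2|$, $y=Q_{12}$ and $r'=r/(1-r^2)\le2\rho j$. The two signs of $N_1N_2$ have probabilities proportional to $e^{\pm r'x}$. Since $\tanh u\le u$ for $u\ge0$, the conditional mean of $e^{yN_1N_2}$ is
\[
\frac{\cosh((y+r')x)}{\cosh(r'x)}\le\exp\big(x^2(y^2/2+yr')\big)\le\exp(3\rho d\,yx^2).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}

We begin with a counting bound. Fix $\ell$. Let $(\Q_J)_{|J|=j}$ be any family of laws for the transcript in which the randomization and the $W_i$ have their usual law. Suppose that the conditional law of $X^t$ given the past depends on $J$ only through $J\cap H_\ell^t$. We claim that
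\begin{equation}\label{eq:count}
\sum_{|J|=j}\Q_J(E_J)\le\binom{\lfloor4^{\ell+1}F\rfloor}j\le4^{\ell j}a_*,\qquad a_*=(4eF/j)^j.
\end{equation}
Rank the coordinates in the order in which they enter $H_\ell^t$, breaking ties by index. On $E_J$, the ranks of $J$ form a $j$-subset $\pi$ of $[\lfloor4^{\ell+1}F\rfloor]$. For each fixed $\pi$, define an experiment $\Q^\pi$ by replacing $J\cap H_\ell^t$ with the set of elements of $H_\ell^t$ whose rank is in $\pi$. This set is known before $X^t$ is drawn. On transcripts where the ranks of $J$ are $\pi$, the laws $\Q_J$ and $\Q^\pi$ have the same density. For a fixed $\pi$, these sets of transcripts are disjoint as $J$ varies. Each $\pi$ therefore contributes at most one to the sum, which proves \eqref{eq:count}.

We now switch on the contamination one level at a time. Let $\P_J^\ell$ be the law of the experiment whose contaminated set in round $t$ is $J\cap H_\ell^t$, and let $a_\ell=\sum_J\P_J^\ell(E_J)$. Then $\P_J^{\ell_*}=\P_J$, and $a_0\le a_*$ by \eqref{eq:count}.

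For $1\le\ell\le\ell_*$, take $p=(\ell+1)^3$. By \eqref{eq:scales} and $\ell_*\le\log\kappa$, we have $p\rho j\le1/4$. In round $t$, write $B=J\cap H_{\ell-1}^t\cap A^t$ and $B'=J\cap H_\ell^t\cap A^t$. Apply \eqref{eq:ratio} and Lemma~\ref{lem:gauss}(a) with every $R_a$ equal to $B'\setminus B$. This gives
\[
\int g_{B'}^p\,g_B^{1-p}\le\exp\big(\tfrac32p^2\rho^2j\,|B'\setminus B|\big).
\]
A coordinate outside $H_{\ell-1}^t$ has $j\tau_i^t<2^{1-\ell}$. Along any transcript, the product of these integrals over all rounds is therefore at most $\exp(3p^2j2^{-\ell})$.

Let $\Q_J$ draw each observation from the density proportional to $g_{B'}^pg_B^{1-p}$. This family satisfies the assumption of \eqref{eq:count} at level $\ell$. Hence
\[
\sum_J\int_{E_J}\Big(\frac{d\P_J^\ell}{d\P_J^{\ell-1}}\Big)^pd\P_J^{\ell-1}
\le e^{3p^2j2^{-\ell}}\sum_J\Q_J(E_J)\le e^{3p^2j2^{-\ell}}4^{\ell j}a_*.
\]
H\"older's inequality, applied jointly to $J$ and the transcript, gives
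\[
\frac{a_\ell}{a_*}\le\Big(\frac{a_{\ell-1}}{a_*}\Big)^{1-1/p}
\exp\bigg(j\Big[\frac{3(\ell+1)^3}{2^\ell}+\frac{\ell\log4}{(\ell+1)^3}\Big]\bigg).
\]
The bracket is summable over $\ell\ge1$. By induction, $a_{\ell_*}\le(C_1F/j)^j$ for a numerical constant $C_1$. Dividing by $\binom nj\ge(n/j)^j$ completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:rest}}

We work under $\P_J$, with $R$ drawn independently. Because $H^t$ is determined before $X^t$ is observed, $\sigma_J-1$ is a stopping time. The event $E_J\cap G_{J,R}$ is determined by the transcript and the hidden factors up to this time. Put
\[
\xi=\one_{G_{J,R}}\prod_{t<\sigma_J}e_{R\cap A^t}(N^t,X^t),\qquad Z=\E_J[\xi\mid\text{transcript}].
\]
The product is the stopped likelihood ratio of $\P_{J\cup R}$ to $\P_J$, on the space that includes the hidden factors. The quantity to be bounded is therefore $\E_J[Z\one_{E_J}]$.

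Given the transcript, draw $p$ independent copies $(R_a,(N_a^t)_t)$ of $(R,(N^t)_t)$. Let $\xi_a$ be the corresponding values of $\xi$. The sets $R_a$ are independent of the transcript. The factors $N_a^t$ are conditionally independent over $t$, and their law depends only on $X^t_{J\cap A^t}$. They can thus be generated round by round, as in Lemma~\ref{lem:gauss} with $B=J\cap A^t$. Define
\begin{align*}
Z_1&=\E_J\big[\xi_1\cdots\xi_p\,\one\{|R_a\cap R_b|\le j\text{ for all }a<b\}\mid\text{transcript}\big],\\
Z_2&=\E_J\big[\xi_1\xi_2\,\one\{|R_1\cap R_2|>j\}\mid\text{transcript}\big].
\end{align*}
A union bound over pairs gives $Z^p\le Z_1+\binom p2Z^{p-2}Z_2$. One of the two terms is at least $Z^p/2$, so $Z\le(2Z_1)^{1/p}+p\sqrt{Z_2}$. By H\"older's inequality,
\begin{equation}\label{eq:split}
\E_J[Z\one_{E_J}]\le(2\E_JZ_1)^{1/p}\,\P_J(E_J)^{1-1/p}+p\,(\E_JZ_2)^{1/2}.
\end{equation}
We bound the two expectations. For a fixed set $V$, we will use
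\begin{equation}\label{eq:hyper}
\E\binom{|R\cap V|}d\le\frac{(|V|k/n)^d}{d!},
\qquad\text{and hence}\qquad
\E\,x^{|R\cap V|}\le e^{x|V|k/n}\quad(x\ge1).
\end{equation}

\emph{Small intersections.} Fix $R_1,\dots,R_p$ with pairwise intersections of size at most $j$. By Lemma~\ref{lem:gauss}(a), the process
\[
\prod_{s\le t}\bigg[\exp\Big(-3\rho^2j\sum_{a<b}|R_a\cap R_b\cap A^s|\Big)\prod_ae_{R_a\cap A^s}(N_a^s,X^s)\bigg]
\]
is a supermartingale. Stop it at $\sigma_J-1$ and use the first condition in \eqref{eq:G}. This bounds the mean of $\xi_1\cdots\xi_p$ by $\exp(3\sum_{a<b}|R_a\cap R_b|)$. Next,
\[
\sum_{a<b}|R_a\cap R_b|\le p\sum_b\big|R_b\cap(R_1\cup\dots\cup R_{b-1})\big|.
\]
Applying \eqref{eq:hyper} to $R_p,R_{p-1},\dots$ in turn, and then \eqref{eq:scales}, we get
\[
\E_JZ_1\le\exp\big(p^2e^{3p}k^2/n\big)\le\exp\big(p^2\kappa^{-1/5}j\big)\le e^j.
\]

\emph{Large intersections.} Fix $R_1,R_2$ with $d=|R_1\cap R_2|>j$. Lemma~\ref{lem:gauss}(b) gives a supermartingale in the same way. Suppose that $\xi_1\xi_2\neq0$. By the second condition in \eqref{eq:G} and the inequality $x^2y^2\le(x^4+y^4)/2$, the compensating exponent satisfies
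\[
3\rho^2d\sum_{t<\sigma_J}|R_1\cap R_2\cap A^t|\,(N_1^tN_2^t)^2\le24\Lambda d.
\]
So the mean of $\xi_1\xi_2$ is at most $e^{24\Lambda d}=\kappa^{d/5}$. By \eqref{eq:hyper} and \eqref{eq:scales},
\[
\E_JZ_2\le\sum_{d>j}\frac{(k^2/n)^d}{d!}\,\kappa^{d/5}\le\sum_{d>j}(e\kappa^{-3/5})^d\le(e\kappa^{-3/5})^j.
\]
Substituting both bounds into \eqref{eq:split}, and using $(2e^j)^{1/p}\le e^j$, proves the proposition.\qed

\subsection{Proof of Proposition~\ref{prop:screen}}\label{sec:screenproof}

Let $\gamma$ be the correlation of $Z^t$ and $N^t$. The noise variances are at most one, so $\gamma^2\ge q/2$. Changing the sign of $w$ if necessary, we assume $\gamma\ge0$. Write $n_r=2^rT$ and $\lambda=4/\sqrt T$. Since $P$ is disjoint from $\supp w$,
\[
z_i^{(r)}=\gamma_rv_i+\frac{\zeta_{i,r}}{\sqrt{n_r}},\qquad
\gamma_r=\frac{\sum_tZ^tN^t}{(n_r\sum_t(Z^t)^2)^{1/2}},
\]
with sums over stage $r$. The $\zeta_{i,r}$ are independent centered normal variables of variance at most one, and they are independent of $(Z^t,N^t)$. We use $\P(|\zeta_{i,r}|\ge x)\le e^{-x^2/2}$.

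(a) If $v_i=0$, surviving stage $r$ requires $|\zeta_{i,r}|\ge4\cdot2^{r/2}$. Such a coordinate is thus read at most $CT$ times in expectation. Any coordinate is read at most $2^{D+1}T$ times.

(b) With the stated probability, $|\zeta_{i,D}|/\sqrt{n_D}\le\lambda/2$ for all $i\in P$. As $|z_i|\ge\lambda$ on $B_D$, this gives $\|z-\gamma_Dv_{B_D}\|\le\|z\|/2$. If $z\ne0$, the sine of the angle between $z$ and $v_{B_D}$ is then at most $1/2$.

(c) The variable $\gamma_r$ has the law of $(\gamma\chi_{n_r}+\sqrt{1-\gamma^2}\,g)/\sqrt{n_r}$, where $\chi_{n_r}$ is a chi variable with $n_r$ degrees of freedom and $g$ is an independent standard normal. So $\gamma/2\le\gamma_r\le2\gamma$ for all $r$, except with probability $Ce^{-cTq}$. Condition on a sequence $(Z^t,N^t)$ with this property. The coordinates are then treated independently.

Put $x_i=T\gamma^2v_i^2$. If $x_i\ge144$, then $\gamma|v_i|\ge3\lambda$. Discarding $i$ in stage $r$ then requires $|\zeta_{i,r}|\ge\sqrt{n_r}\,\gamma|v_i|/6$. The probability that $i$ is ever discarded is at most
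\[
\sum_{r\ge1}\exp(-2^rx_i/72)\le2e^{-x_i/36}.
\]
Since $x_i\ge Tqv_i^2/2$, this is the stated bound.

A discarded coordinate contributes at most $4x_i/T$ to $\|z-\gamma_Dv_P\|^2$. A retained one contributes $\zeta_{i,D}^2/n_D$. Each coordinate of the support therefore contributes at most $C/T$ in expectation, whether or not $x_i\ge144$. A coordinate outside the support contributes only if $|\zeta_{i,D}|\ge4\cdot2^{D/2}$, so its expected contribution is at most $C\exp(-2^D)/T$. The bound on the loss now follows from
\[
\LL(z/\|z\|,v_P)\le\frac{\|z-\gamma_Dv_P\|^2}{\gamma_D^2\|v_P\|^2}
\]
and $\gamma_D^2\ge q/8$.\qed

\end{document}
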